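\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\artanh}{artanh}

\title{R\'enyi Entropy of Multiple Intervals in $T\overline{T}$-Deformed Holographic CFT at Finite Deformation and Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the R\'enyi entropy (RE) of any number of intervals in $T\overline{T}$-deformed holographic CFT at finite temperature, at leading order in the central charge. First, we reduce the backreacted replica geometry with a finite cutoff to a finite-dimensional monodromy problem. We then solve this problem in three regimes. Near $n=1$ we obtain the RE through order $1-n$ in closed form, \emph{exactly} in the deformation and at \emph{arbitrary} cross ratios and temperature. The interaction of two cosmic branes is their CFT interaction at a shifted temperature, multiplied by the cosines of their angles of incidence on the cutoff surface. For general $n$ we obtain the complete first order correction in the deformation. It differs from conformal perturbation theory by a contact term at the twist operators, which accounts for the known mismatch with the Ryu--Takayanagi formula at low temperature. For long intervals we obtain an elementary formula that is exact in both $n$ and the deformation. We find that the interaction between two branes vanishes as the cross ratio goes to one, although it saturates in first order perturbation theory, and that the mutual R\'enyi information of the connected phase is in general not differentiable at $n=1$.
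\end{abstract}

\section{Introduction}

In the AdS/CFT correspondence \cite{Maldacena} the field theory lives at the asymptotic boundary of the bulk. The $T\overline{T}$ deformation \cite{Zam,SZ,CNST} offers a way to move it inward: it was proposed in \cite{MMV} that a deformed holographic CFT$_2$ is dual to AdS$_3$ gravity with a Dirichlet wall at finite radius. R\'enyi entropies are a demanding probe of this duality, because the cosmic branes dual to them backreact on the geometry and on the position of the wall.

We first recall the dictionary. To first order the deformed action is $S_{\rm CFT}+\mu\int \dd^2x\,T\overline{T}$, and we take $\mu>0$. In units of the AdS radius, the induced metric on the wall is $(\dd x^2+\dd\tau^2)/\epsilon^2$, with
\begin{equation}
c=\frac{3}{2G}\,,\qquad \mu=\frac{6\epsilon^2}{\pi c}\,.
\end{equation}
At large $c$ and fixed $\mu c$, the conservation law and the trace flow equation of the deformed stress tensor are the Codazzi and Gauss equations of the wall \cite{MMV,KLM,DS}.

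Without the deformation, the R\'enyi entropy $S_n$ of multiple intervals is determined by a monodromy problem \cite{Hartman,Faulkner}, whose $n\to1$ limit gives the Ryu--Takayanagi (RT) formula \cite{RT}. For two intervals, the first order in $n-1$ was matched to the backreaction of cosmic branes in \cite{Dong}.

With the deformation, a single interval at finite temperature was treated at first order in $\mu$ in \cite{CCH}. Jeong, Kim and Nishida \cite{JKN} extended this to multiple intervals. They wrote $\delta S_n$ as an integral over twist correlators, showed that the entanglement entropy is additive, and studied the RE of two intervals in the limits $\eta\to0$ and $\eta\to1$ of the cross ratio. They left general $\eta$, and the comparison with cosmic branes at first order in $n-1$, as open problems. They also noted that their mixing term becomes uncontrolled for short intervals. In both papers the entanglement entropy agrees with the RT formula only at high temperature; see also the review \cite{review}.

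At finite $\mu$, Donnelly and Shyam \cite{DS} computed the refined RE for antipodal points on a sphere and found a branch point at $n=1$. Their method uses rotational symmetry, and they pointed out that it does not apply to multiple intervals. The authors of \cite{LLST} derived the entanglement entropy of a vacuum interval to all orders in $\mu$ and traced its correction to the endpoints; see \cite{Murdia,CHLZ} for related arguments and extensions. The RE of a whole thermal circle appears in \cite{Tian}, and a single vacuum interval was studied for the opposite sign of the deformation in \cite{LWX}.

In this paper, we construct the replica geometry for $m$ intervals at finite temperature and finite $\mu$. The tool is the holomorphic representation of flat surfaces in hyperbolic space \cite{GMM,KRSUY}, in which an isolated singularity opens into a circle \cite{GM,CMM}. We combine it with the monodromy conditions of \cite{Hartman,Faulkner} and obtain three formulas.
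\begin{itemize}
\item Eq.~\eqref{main} gives $S_n$ through order $1-n$, for any $\mu$, any temperature and any positions of the intervals. It solves the cosmic brane problem posed in \cite{JKN}, to all orders in $\mu$.
\item Eq.~\eqref{first} gives $S_n$ through order $\mu$ for general $n$ and cross ratios. It is finite, and at $n=1$ it agrees with the RT formula at every temperature.
\item Eq.~\eqref{long} gives $S_n$ of long intervals exactly in both $n$ and $\mu$.
\end{itemize}
They are derived by different methods and agree where their regimes overlap.

Throughout, $S_n$ means the contribution of a replica symmetric saddle at leading order in $c$, with the wall extending all the way to the conical tips, as in \cite{DS}. This saddle is real for $n<1$, where we work. For $n>1$ our formulas continue to complex saddles, as in \cite{DS}. We prove that the monodromy problem has a solution near $n=1$. The other two formulas are expansions about limiting solutions, which we assume can be deformed, as is usual in perturbation theory.

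The paper proceeds as follows. Section~\ref{sec2} sets up the monodromy problem. Sections~\ref{sec3}, \ref{sec4} and \ref{sec5} solve it near $n=1$, at small $\mu$, and at high temperature. Section~\ref{sec6} summarizes the results. The integrals and the existence proof are in the appendices.

\section{Formulas for the R\'enyi entropy at finite deformation}\label{sec2}

In this section, we express the RE through two holomorphic one-forms on a cylinder with holes.

\subsection{Replica geometry}

The theory lives on the cylinder $w=x+i\tau$ with $\tau\sim\tau+\beta$, and the subsystem is $A=[x_1,x_2]\cup\dots\cup[x_{2m-1},x_{2m}]$ at $\tau=0$. We use the abbreviations
\begin{equation}
\nu:=\frac1n-1\,,\qquad q:=\frac14\Big(\frac1{n^2}-1\Big)\,,\qquad B:=\frac{\beta}{2\pi\epsilon}\,,\qquad C:=\sqrt{1+B^2}\,.
\end{equation}
A \emph{channel} is a non-crossing pairing of the $2m$ endpoints. We label the pairs by $I=(i,j)$ with $i<j$, and write $\ell_I=x_j-x_i$.

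The $\mathbb{Z}_n$ quotient of the replica saddle is locally $H^3$. It contains one cosmic brane for each pair, which is a geodesic with cone angle $2\pi/n$ and length $L_I(n)$ \cite{LM,Dong}. Let $\mathcal{I}_n$ be the action of the quotient, consisting of the Einstein--Hilbert term away from the branes and the wall term $-\frac1{8\pi G}\int(K-1)$. Then $\nu S_n=\mathcal{I}_1-\mathcal{I}_n$. Varying the cone angle gives the formula of \cite{Dong}, and rescaling the wall metric gives the trace of the Brown--York tensor:
\begin{align}
\partial_\nu(\nu S_n)&=\frac c6\sum_I L_I(n)\,,\label{dong}\\
\epsilon\,\partial_\epsilon(\nu S_n)&=-\frac{c}{12\pi}\Big[\int(K-2)\,\dd A-(n=1)\Big]\,.\label{flow}
\end{align}
Near a tip $K$ grows as the inverse distance, so the integral converges there.

Our formulas hold channel by channel. Away from an RT transition and for $n$ near 1, the relevant channel is the one with the smallest total length. Close to a transition the prescription for $n<1$ is more subtle \cite{DKR}, and we do not discuss it.

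\subsection{Holomorphic data of the wall}

Represent $H^3$ by positive Hermitian $2\times2$ matrices $Y$ with $\det Y=1$. The metric is $-\det\dd Y$, and the distance $d$ obeys $2\cosh d=\tr Y^{-1}Y'$. We use the following result \cite{GMM,KRSUY}. In the conformal structure defined by its second fundamental form, a flat surface in $H^3$ is locally
\begin{equation}\label{weier}
Y=FF^\dagger\,,\qquad \dd F=F\cA\,,\qquad \cA=\begin{pmatrix}0&\theta\\ \omega&0\end{pmatrix},
\end{equation}
with $F\in SL(2,\mathbb{C})$ and holomorphic one-forms $\omega,\theta$. Conversely, any such data with $|\theta|<|\omega|$ define a flat surface. The induced metric is $|\omega+\bar\theta|^2$ and the principal curvatures are $(|\omega|\mp|\theta|)/(|\omega|\pm|\theta|)$. Hence
\begin{equation}\label{X}
w=\epsilon X\,,\qquad \dd X=\omega+\bar\theta\,,\qquad (K-2)\,\dd A=4|\theta|^2\,,
\end{equation}
where $|\theta|^2$ stands for the two-form $\frac i2\theta\wedge\bar\theta$. In field theory language, $\int\omega$ is the dynamical coordinate of \cite{DGM,CNT,GuM}, and $\theta$ is proportional to the stress tensor in that coordinate.

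A tangent vector of $H^3$ at $Y$ is $FHF^\dagger$ with $H$ traceless and Hermitian. The $x$ direction is $H=\sigma_1$ and the inward normal is $H=-\sigma_3$. For $H^2=1$, the rotation by $\vartheta$ about this direction is $Fe^{i\vartheta H/2}F^{-1}$.

At $n=1$ the wall of the BTZ black hole has
\begin{equation}\label{btz}
\omega=a\,\dd\zeta\,,\qquad \theta=b\,\dd\zeta\,,\qquad a=\frac{C+B}2\,,\qquad b=\frac{C-B}2\,,\qquad \zeta\sim\zeta+2\pi i\,.
\end{equation}
We write $\cA=\cA_0\,\dd\zeta$ for this solution. The relation $a-b=B$ gives $\tau$ the period $\beta$. The relation $ab=1/4$ makes the thermal holonomy $e^{2\pi i\cA_0}$ equal to $-1$, which acts trivially on $H^3$.

For $n<1$ the wall has a conical tip where each brane ends. In the conformal structure of \eqref{weier}, a tip is a circle along which $Y$ is constant \cite{GM,CMM}. So let $\Sigma$ be the $\zeta$ cylinder with $2m$ discs $|\zeta-\zeta_j|<r_j$ removed. Continuing $F$ around the $j$th hole, along a path that approaches it from above, gives $F\to M_jF$. The saddle is defined by three conditions.
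\begin{itemize}
\item[(i)] $X$ is harmonic on $\Sigma$ and equals $x_j/\epsilon$ on the $j$th circle, and $X-a\zeta-b\bar\zeta$ is single valued and bounded. We set $\omega=\partial X$ and $\theta=\partial\bar X$.
\item[(ii)] The holonomy around each end of the cylinder is $-1$.
\item[(iii)] Each $M_j$ is a rotation by $2\pi/n$, so that $\tr M_j=2\cos\pi\nu$ on the branch connected to $n=1$, and $M_iM_j=1$ for every pair $(i,j)$.
\end{itemize}
Condition (i) is a linear Dirichlet problem, so the only unknowns are the centers $\zeta_j$ and the radii $r_j$. In the coordinate $z=e^{\pm\zeta}$ that vanishes at an end, the exponents of \eqref{weier} are $\pm\frac12$. The logarithm in the Frobenius series is proportional to the $O(z^0)\,\dd z$ term of $a\theta-b\omega$, so (ii) says that this term vanishes.

The holonomy $M_j$ fixes the tip $Y_j$. By (iii), the brane $I$ is therefore the geodesic from $Y_i$ to $Y_j$, and
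\begin{equation}\label{length}
2\cosh L_I(n)=\tr\big(UU^\dagger\big)\,,\qquad U=F_i^{-1}F_j\,,
\end{equation}
where $F_j$ is the value of $F$ at a point of the $j$th circle.

\subsection{Small holes}

Put $u_j=\zeta-\zeta_j$. On the circle $u_j=r_je^{it}$, the condition $\dd X=0$ reads
\begin{equation}\label{circle}
\omega=i\alpha(t)\,\dd t\,,\qquad \theta=i\,\overline{\alpha(t)}\,\dd t\,,\qquad \alpha(t)=\sum_{k\in\mathbb{Z}}\alpha_ke^{ikt}\,.
\end{equation}
Thus $\omega$ has residue $R_j:=\alpha_0$ at the hole and $\theta$ has residue $\bar R_j$, with $\sum_jR_j=0$ by (i). The higher poles of $\theta$ are the images of the regular part of $\omega$, and vice versa. For small radii the method of images gives
\begin{equation}\label{images}
\begin{split}
\omega&=\Big[a+\sum_j\Big(\frac{R_j}2\coth\frac{u_j}2+\frac{b\,r_j^2}{4\sinh^2(u_j/2)}\Big)+\cdots\Big]\dd\zeta\,,\\
\theta&=\Big[b+\sum_j\Big(\frac{\bar R_j}2\coth\frac{u_j}2+\frac{a\,r_j^2}{4\sinh^2(u_j/2)}\Big)+\cdots\Big]\dd\zeta\,,
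\end{split}
\end{equation}
where the dots are the images of the terms in the sums.

\section{Explicit computation near $n=1$}\label{sec3}

In this section $\nu$ is small, while $\mu$, $\beta$ and the $x_j$ are arbitrary. Then $r_j^2$ and $R_j$ are of order $\nu$. Appendix~\ref{appB} shows that the solution exists, that it is symmetric under $\tau\to-\tau$, and that the leading values of $r_j^2$ and $R_j$ found below have relative errors $O(\sqrt\nu)$.

\subsection{Entanglement entropy}

At $\nu=0$ the holes are at $\zeta_j=x_j/(\epsilon C)$. Substituting $U=e^{s_I\cA_0}$ into \eqref{length} gives the RT lengths $L_I:=L_I(1)$,
\begin{equation}\label{RTlength}
\sinh\frac{L_I}2=C\sinh\frac{s_I}2\,,\qquad s_I:=\frac{2\pi\ell_I}{\tilde\beta}\,,\qquad \tilde\beta:=2\pi\epsilon C=\sqrt{\beta^2+4\pi^2\epsilon^2}\,.
\end{equation}
Define
\begin{equation}\label{kappa}
\kappa_I:=\frac{\beta}{\tilde\beta}\tanh\frac{L_I}2\,,\qquad V_I(\zeta):=\frac{2\sinh\frac{\zeta-\zeta_i}2\,\sinh\frac{\zeta_j-\zeta}2}{\sinh\frac{\zeta_j-\zeta_i}2}\,.
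\end{equation}
In the frame $F$, the generator of translations along the geodesic $I$ is
\begin{equation}\label{Lambda}
\Lambda_I(\zeta)=\kappa_I\Big[-V_I'\,\sigma_3+\Big(\frac1B\coth\frac{s_I}2+BV_I\Big)\sigma_1+CV_I\,\Omega\Big]\,,\qquad \Omega:=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\end{equation}
Indeed, $V_I''=V_I-\coth(s_I/2)$ implies $\Lambda_I'=[\Lambda_I,\cA_0]$, and \eqref{RTlength} implies $\Lambda_I^2=1$. Moreover $\Lambda_I$ is Hermitian at $\zeta_i$ and $\zeta_j$, so its axis passes through both tips. Since $V_I'(\zeta_i)=1$, the number $\kappa_I$ is the cosine of the angle between the geodesic and the normal to the wall.

We now impose (iii). On a small circle, \eqref{images} gives $\alpha=ar_je^{it}+R_j+br_je^{-it}+O(r_j^3)$. Expand the path ordered exponential to second order. The first order term is the residue, and the second order term is proportional to the area $\pi r_j^2(a^2-b^2)=\pi r_j^2BC$ of the curve $\int\omega$:
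\begin{equation}\label{hol}
F_j^{-1}M_jF_j=1+2\pi i\begin{pmatrix}-BCr_j^2&\bar R_j\\ R_j&BCr_j^2\end{pmatrix}+O(r_j^3)\,.
\end{equation}
By (iii), the matrix displayed here is $\frac\nu2$ times the inward unit tangent of the geodesic. That tangent is $\Lambda_I(\zeta_i)$ at one end and $-\Lambda_I(\zeta_j)$ at the other. Therefore
\begin{equation}\label{leading}
r_i^2=r_j^2=\frac{\nu\kappa_I}{2BC}\,,\qquad R_i=-R_j=\frac{\nu\kappa_I}{2B}\coth\frac{s_I}2\,.
\end{equation}
Insert this into \eqref{images} and use $\sinh^2x+\sinh^2y-2\cosh(x-y)\sinh x\sinh y=\sinh^2(x-y)$. We obtain
\begin{equation}\label{source}
a\theta-b\omega=\frac\nu2\sum_J\kappa_J\,\frac{\dd\zeta}{V_J(\zeta)^2}\,.
\end{equation}
This decays as $e^{-2|\re\zeta|}$, so (ii) holds as well. Eq.~\eqref{dong} then gives the RT formula $S_1=\frac c6\sum_IL_I$, which is additive to all orders in $\mu$.

\subsection{Multiple intervals}

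Next we compute $L_I(n)$ to first order in $\nu$. Choose a path from the $i$th circle to the $j$th circle which follows the real axis near both ends and passes above the other holes at a fixed distance. Along it use the coordinate
\begin{equation}
\xi:=\frac1C\int(\omega+\theta)\,,
\end{equation}
with $\xi=0$ at the starting point. Because $\re\dd X=\re(\omega+\theta)$, the final point has $\re\xi=s_I$ \emph{exactly}. Its imaginary part is proportional to the sum of the residues between the two tips, which is $O(\nu^{3/2})$ by \eqref{leading}. In this coordinate the connection is
\begin{equation}
\cA=\cA_0\,\dd\xi-\Omega\,\varpi\,,\qquad \varpi:=\frac{a\theta-b\omega}{C}\,.
\end{equation}

Consider a small change $\delta\cA$ of the connection at fixed range of $\xi$. The unperturbed transport obeys $UU^\dagger=\cosh L_I+\Lambda_I(\zeta_i)\sinh L_I$, so \eqref{length} gives
\begin{equation}
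\delta L_I=\re\int\tr\big[\Lambda_I(\zeta_i+\xi)\,\delta\cA\big]\,.
\end{equation}
With $\delta\cA=-\Omega\varpi$ and $\tr(\Lambda_I\Omega)=-2\kappa_ICV_I$, this becomes
\begin{equation}\label{dL}
\delta L_I=\nu\,\kappa_I\sum_J\kappa_J\,\re\int\frac{V_I(\zeta_i+\xi)}{V_J(\zeta)^2}\,\dd\zeta\,.
\end{equation}

One step here needs justification. Near a tip $\varpi\simeq Br^2\dd u/u^2$, whose integral is $O(\sqrt\nu)$, so second order terms could seem to matter. Let $\varphi$ be the real function with $\dd\varphi=\varpi$ on a fixed neighborhood of each tip and $\varphi=0$ elsewhere on the path, and write $F=\hat Fe^{-\Omega\varphi}$. Since $e^{-\Omega\varphi}\in SU(2)$, the tips and their distance are unchanged. The perturbation seen by $\hat F$ is
\begin{equation}
\varphi\,[\cA_0,\Omega]\,\dd\xi-\Omega\,(\varpi-\dd\varphi)+O(\varphi^2)\,\dd\xi\,.
\end{equation}
Near a tip $|\varphi|=O(\nu/|u|)$, so $\int|\varphi|\,\dd\xi=O(\nu\log\nu)$ and $\int\varphi^2\dd\xi=O(\nu^{3/2})$. First order perturbation theory for $\hat F$ is thus accurate to $O(\nu^{3/2})$. The $\varphi$ dependent terms in it add up to the total derivative $\dd\big(\varphi\tr\Lambda_I\Omega\big)$, which integrates to zero because $V_I$ vanishes at the tips. This establishes \eqref{dL}.

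For $J\neq I$ we may set $\zeta_i+\xi=\zeta$ in \eqref{dL}. The integral is evaluated in appendix~\ref{appA1} and equals $\cG(\eta_{IJ})$, where
\begin{equation}\label{G}
\cG(\eta):=-2-\frac{2-\eta}{\eta}\log(1-\eta)=\frac{\eta^2}6\,{}_2F_1(2,2;4;\eta)\,.
\end{equation}
The cross ratio is that of a CFT at inverse temperature $\tilde\beta$. If $y_1<y_2<y_3<y_4$ are the endpoints of the pairs $I$ and $J$, then
\begin{equation}\label{eta}
\eta_{IJ}=\frac{\sinh(\pi\ell_I/\tilde\beta)\,\sinh(\pi\ell_J/\tilde\beta)}{\sinh\big(\pi(y_3-y_1)/\tilde\beta\big)\,\sinh\big(\pi(y_4-y_2)/\tilde\beta\big)}\,.
\end{equation}
This applies both to disjoint and to nested pairs.

For $J=I$ the integral is sensitive to the holes. Near the $i$th hole, \eqref{images} gives $\xi=u-r^2/u+O(\nu\log\nu)$, and likewise at the other end. Therefore
\begin{equation}
\int\frac{V_I(\zeta_i+\xi)}{V_I(\zeta)^2}\,\dd\zeta\simeq\int_{\zeta_i+r}^{\zeta_j-r}\frac{\dd\zeta}{V_I}-2\int_r^\infty\frac{r^2\,\dd u}{u^3}\simeq\log\frac{4\sinh^2(s_I/2)}{r^2}-1=\log\frac{4\sinh L_I}{\nu}-1\,,
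\end{equation}
with error $O(\sqrt\nu\log\nu)$. In the last step we used \eqref{RTlength} and \eqref{leading}. Altogether,
\begin{equation}\label{Ln}
L_I(n)=L_I+\nu\kappa_I^2\Big[\log\frac{4\sinh L_I}\nu-1\Big]+\nu\kappa_I\sum_{J\ne I}\kappa_J\,\cG(\eta_{IJ})+O(\nu^{3/2}\log\nu)\,.
\end{equation}
Integrating \eqref{dong} from $\nu=0$, we arrive at our first result:
\begin{equation}\label{main}
\boxed{\,S_n(A)=\frac c6\sum_IL_I+\frac{c\,\nu}{12}\bigg\{\sum_I\kappa_I^2\Big[\log\frac{4\sinh L_I}{\nu}-\frac12\Big]+2\sum_{I<J}\kappa_I\kappa_J\,\cG(\eta_{IJ})\bigg\}\,}
\end{equation}
up to $O(\nu^{3/2}\log\nu)$. It is exact in $\mu$ and $\beta$.

As $\epsilon\to0$ we have $\kappa_I\to1$. The self terms then reproduce the factor $(1+1/n)/2$ of the CFT, up to a constant per endpoint. The last term becomes the stress tensor exchange found in \cite{Hartman,Dong}. The deformation changes this interaction in only two ways: it replaces $\beta$ by $\tilde\beta$, and it multiplies the charge of each brane by $\kappa_I<1$.

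\subsection{Two intervals}

Let $\eta$ be the cross ratio \eqref{eta} of the pairs $(1,2)$ and $(3,4)$. The pairs $(1,4)$ and $(2,3)$ then have cross ratio $1-\eta$. From \eqref{main}, the mutual R\'enyi information in the two channels is
\begin{align}
I_n^{\text{s-ch}}&\simeq-\frac{c\,\nu}{6}\,\kappa_{12}\kappa_{34}\,\cG(\eta)\,,\label{sch}\\
I_n^{\text{t-ch}}&\simeq I_1+\frac{c\,\nu}{12}\Big[D_{12}+D_{34}-D_{14}-D_{23}-2\kappa_{14}\kappa_{23}\,\cG(1-\eta)\Big]\,,\label{tch}
\end{align}
where $D_I:=\kappa_I^2\big[\log(4\sinh L_I/\nu)-\frac12\big]$. We draw three conclusions about these coefficients.

\paragraph{Large separation:} The interaction in \eqref{sch} vanishes as $\eta^2$. This is the additivity at $\eta\to0$ observed in \cite{JKN}, now for any $\mu$.

\paragraph{Small separation:} In \cite{JKN} the mixing term tends to a nonzero value as $\eta\to1$, and this was attributed to a residual interaction between the branes. In \eqref{tch} we have $\cG(1-\eta)\propto\ell_{23}^2$, and $\kappa_{23}\propto\ell_{23}$ once $\ell_{23}\ll\epsilon$. The interaction therefore \emph{vanishes} as $\ell_{23}^3$. If one first expands in $\mu$, then $\kappa_{23}\simeq1-2\epsilon^2/\ell_{23}^2$ and the correction has a finite limit. Saturation is thus a feature of the expansion in $\epsilon/\ell_{23}$. The growth of the mixing term for short intervals is also absent at finite $\mu$, since the interaction is bounded by $\cG(1-\eta)$.

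\paragraph{Non-analyticity:} The RE contains the term $\frac c{12}\sum_I\kappa_I^2\,\nu\log(1/\nu)$, so the capacity of entanglement, $-2\partial_nS_n$ at $n=1$, diverges. In the CFT limit this term is a constant per endpoint and drops out of $I_n$. At finite $\mu$ it survives in \eqref{tch}, with a coefficient proportional to $\kappa_{12}^2+\kappa_{34}^2-\kappa_{14}^2-\kappa_{23}^2$. At zero temperature and small $\epsilon$ this equals
\begin{equation}
4\epsilon^2\big(\ell_{14}^{-2}+\ell_{23}^{-2}-\ell_{12}^{-2}-\ell_{34}^{-2}\big)\,.
\end{equation}
It is positive throughout the connected phase, because $\ell_{12}\ell_{34}>\ell_{14}\ell_{23}$ implies $\ell_{23}^{-1}>\ell_{12}^{-1}+\ell_{34}^{-1}$. The branch point of \cite{DS} is therefore visible in the mutual information, where no redefinition of a constant per endpoint can remove it.

\section{Explicit computation at first order in $\mu$}\label{sec4}

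In this section we keep $n<1$ fixed, with $1/n$ not an integer, and expand in
\begin{equation}
\lambda:=\frac1{B^2}=\frac{2\pi^3}{3}\,\frac{\mu c}{\beta^2}\,.
\end{equation}
We use the flow equation \eqref{flow} instead of \eqref{dong}, so the calculation is independent of section~\ref{sec3}.

\subsection{Multiple intervals}

Now $a\simeq\lambda^{-1/2}$ and $b=1/(4a)$. The holes are at $\zeta_j\simeq2\pi x_j/\beta$, and $r_j$ and $R_j$ are $O(\sqrt\lambda)$. Reflection symmetry makes all $\alpha_k$ real. The method of images gives $\alpha_1\simeq ar_j=O(1)$, $\alpha_0=R_j$ and $\alpha_{-1}=O(\lambda)$, with all other modes $O(\lambda^{3/2})$.

We first impose the cone angle. A rotation of the frame by $e^{it\sigma_3/2}$ turns the connection \eqref{circle} into $iH(t)\,\dd t$, with
\begin{equation}
H=H_0+R_j\big(e^{it}\sigma_++e^{-it}\sigma_-\big)+\alpha_{-1}\big(e^{2it}\sigma_++e^{-2it}\sigma_-\big)+\cdots\,,\qquad H_0=\alpha_1\sigma_1-\tfrac12\sigma_3\,.
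\end{equation}
The rotation angle of $M_j$ is $4\pi E$, where $E$ is the Floquet exponent of $H$. So we need $E=1/(2n)$.

The eigenvalues of $H_0$ are $\pm E_0$ with $E_0^2=\alpha_1^2+\frac14$. Hence $\alpha_1^2=q$ at leading order. The $\alpha_{-1}$ term has zero mean and does not contribute at $O(\lambda)$. For the $R_j$ term we use second order perturbation theory. The eigenvectors $|\pm\rangle$ of $H_0$ satisfy $|\langle-|\sigma_\pm|+\rangle|=(1\pm n)/2$, and the two diagonal contributions cancel. Thus
\begin{equation}
E-E_0=R_j^2\Big[\frac{(1+n)^2}{4(2E_0-1)}+\frac{(1-n)^2}{4(2E_0+1)}\Big]=R_j^2\,\frac{n(1+3n^2)}{2(1-n^2)}\,,
\end{equation}
which gives
\begin{equation}\label{alpha1}
\alpha_1^2=q-\frac{1+q}{2q}\,R_j^2+o(\lambda)\,.
\end{equation}

Next we determine $R_j=:p_j/a$. At leading order $\omega=a\,\dd\zeta$ and $r_j^2=q\lambda$. By \eqref{weier} and \eqref{images}, the entries of the first column of $F$ obey
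\begin{equation}\label{fuchs}
\psi''=Q(\zeta)\,\psi\,,\qquad Q=\frac14+\sum_j\Big(\frac{q}{4\sinh^2(u_j/2)}+\frac{p_j}2\coth\frac{u_j}2\Big)\,.
\end{equation}
With (ii) and (iii), this is the monodromy problem of the undeformed CFT \cite{Hartman,Faulkner}, whose stress tensor on one sheet is $T=-\frac c6(2\pi/\beta)^2Q$. The $p_j$ are therefore its accessory parameters,
\begin{equation}\label{acc}
p_j=-\frac{3\nu}{c}\,\frac{\partial S_n^{\rm CFT}}{\partial\zeta_j}\,,
\end{equation}
where the derivative is along the real axis.

The integral of $|\theta|^2$ is done in appendix~\ref{appA2}. With $\zeta_{jk}:=\zeta_j-\zeta_k$ and
\begin{equation}\label{Phi}
\Phi_j:=\sum_{k\ne j}\Big[p_k\log\Big(4\sinh^2\frac{\zeta_{jk}}2\Big)-q\coth\frac{\zeta_{jk}}2\Big]\,,
\end{equation}
the result is
\begin{equation}\label{theta2}
\int_\Sigma|\theta|^2-(n=1)=\pi\sum_j\Big\{\alpha_{1,j}^2-\lambda\Big[p_j^2\log(q\lambda)+p_j\Phi_j+p_j\zeta_j+\frac q2\Big]\Big\}+o(\lambda)\,.
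\end{equation}
By \eqref{flow} and \eqref{X}, this equals $-\frac{6\pi}{c}\lambda\,\partial_\lambda(\nu S_n)$. We insert \eqref{alpha1} and integrate over $\lambda$. The term $2\pi mq$ gives the usual logarithm of the cutoff in $S_n^{\rm CFT}$. The rest gives $S_n=S_n^{\rm CFT}+\delta S_n+o(\lambda)$, with
\begin{equation}\label{first}
\boxed{\,\delta S_n(A)=\frac{c\,\lambda}{6\nu}\sum_{j=1}^{2m}\bigg\{p_j^2\Big[\log(q\lambda)+\frac{1-q}{2q}\Big]+p_j\Phi_j+p_j\zeta_j+\frac q2\bigg\}\,}
\end{equation}
Thus $\delta S_n$ is an explicit quadratic expression in the first derivatives of the undeformed RE, at any cross ratios.

\subsection{Single interval}

For one interval $p_1=-p_2=q\coth y$ with $y=\pi\ell/\beta$, and \eqref{first} becomes
\begin{equation}\label{single}
\delta S_n=\frac{c\,\lambda\,(n+1)}{24\,n}\bigg\{1+\coth^2y-2y\coth y+q\coth^2y\,\Big[1+2\log\frac{q\lambda}{4\sinh^2y}\Big]\bigg\}\,.
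\end{equation}
At $n=1$ this is $\frac{c\lambda}{12}(1+\coth^2y-2y\coth y)$, which is the $O(\lambda)$ term of $\frac c6L_I$ in \eqref{RTlength} at \emph{every} temperature. The part $-\frac{c\lambda}6y\coth y=-\mu\pi^4c^2\ell\coth y/(9\beta^3)$ is the result of \cite{CCH,JKN}.

\subsection{Field theory interpretation}

At large $c$ the perturbative formula of \cite{CCH,JKN} factorizes and reads
\begin{equation}\label{cpt}
\delta S_n^{\rm pert}=-\frac{c\,\lambda}{6\pi\nu}\int\dd^2\zeta\,\Big(|Q|^2-\frac1{16}\Big)\,.
\end{equation}
This is the integral of appendix~\ref{appA2} again. If we cut out discs with $r^2=q\lambda$ and drop the power divergence, it reproduces all of \eqref{first} except
\begin{equation}\label{contact}
\delta S_n^{\rm contact}=\frac{c\,\lambda}{12\nu}\,\frac{1-q}{q}\sum_jp_j^2\,.
\end{equation}
By \eqref{acc}, this is the large $c$ effect of adding a multiple of $\mu\,\partial\bar\partial\sigma_n$ to each twist operator $\sigma_n$. Conformal perturbation theory cannot fix that multiple. Here it is fixed by the cone angle through \eqref{alpha1}, and it has a pole at $n=1$. Because of the pole, \eqref{contact} contributes to the entanglement entropy even though $p_j^2=O(\nu^2)$.

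This explains the low temperature mismatch. The term $\coth^2y$ in \eqref{single} comes from \eqref{contact}, and it extends the endpoint contribution of \cite{LLST} to finite $n$ and finite temperature. The term $1$ comes from the circular shape of the holes. It is lost if one integrates over $\tau$ first, which amounts to cutting out a strip.

Appendix~\ref{appA3} checks that \eqref{first} and \eqref{main} also agree at order $\lambda\nu$. This is the comparison between the deformed field theory and cosmic branes that was proposed in \cite{JKN}.

\section{Explicit computation at high temperature}\label{sec5}

In this section both $n<1$ and $\mu$ are arbitrary. We take all intervals and gaps much longer than $\epsilon C_n$, where
\begin{equation}
C_n:=\sqrt{B^2+1/n^2}\,.
\end{equation}
The surface $\Sigma$ then degenerates into $2m$ pieces joined by long necks, and the $s$-channel is the relevant one. Each piece is the saddle for a thermal half line.

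\subsection{Half line}

The piece has one hole and two ends. Map it to $\re y>0$, with the hole at $\re y=0$, the end outside $A$ at $y=1$, and the end inside $A$ at $y=k>1$. The first end is described by \eqref{btz}. The second end surrounds the brane, so $a,b$ are replaced by $a_n,b_n$ with $a_n-b_n=B$ and $a_nb_n=1/(4n^2)$. This gives $a_n+b_n=C_n$.

By \eqref{circle}, $\omega$ and $\theta$ extend by reflection to rational forms with simple poles at $\pm1$ and $\pm k$, and they are fixed by their residues. Consider
\begin{equation}\label{half}
\omega,\ \theta=\frac{(1-k^2)\big[C(y^2+1)\pm2By\big]}{2(y^2-1)(y^2-k^2)}\,\dd y\,,\qquad k+\frac1k=\frac{2C_n}{C}\,,
\end{equation}
with the upper sign for $\omega$. The residues of $(\omega,\theta)$ are $(a,b)$ at $y=1$ and $-(a_n,b_n)$ at $y=k$. We also have $\omega+\bar\theta=0$ along the imaginary axis, and $|\theta|<|\omega|$ for $\re y>0$.

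The system \eqref{weier} can now be solved in elementary functions. Define $\rho,\rho_n$ by $\sinh\rho=B$ and $\sinh\rho_n=nB$, and take the row vector
\begin{equation}
\begin{split}
\psi(y)&=\Big(\frac{y+k}{y-k}\Big)^{1/2n}\frac{v(y)}{\sqrt{y^2-1}}\,,\\
v(y)&=\gamma\,(y+k)\big(e^{\rho_n/2},e^{-\rho_n/2}\big)+(y-k)\big(e^{-\rho_n/2},e^{\rho_n/2}\big)\,.
\end{split}
\end{equation}
After division by the scalar prefactor, $\psi'-\psi\cA_y$ is a rational function that vanishes at infinity and has at most simple poles at $\pm1,\pm k$. It is zero if all four residues vanish. Those at $\pm k$ vanish identically. Those at $1$ and $-1$ vanish if, respectively,
\begin{equation}
\gamma=\frac{k-1}{k+1}\,\frac{\cosh\frac{\rho+\rho_n}2}{\cosh\frac{\rho-\rho_n}2}\,,\qquad
\gamma=\frac{k+1}{k-1}\,\frac{\sinh\frac{\rho-\rho_n}2}{\sinh\frac{\rho+\rho_n}2}\,.
\end{equation}
These conditions are compatible because
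\begin{equation}\label{kk}
\Big(\frac{k-1}{k+1}\Big)^2=\frac{C_n-C}{C_n+C}=\frac{\sinh(\rho-\rho_n)}{\sinh(\rho+\rho_n)}\,.
\end{equation}
Multiplying them gives
\begin{equation}
\gamma^2=\frac{\sinh\rho-\sinh\rho_n}{\sinh\rho+\sinh\rho_n}=\frac{1-n}{1+n}\,.
\end{equation}
Under $y\to-y$ we have $\cA\to-\cA^T$, so $\psi(-y)\,\Omega$ is a second solution. We take these two as the rows of $F$, up to a constant factor. The holonomy is then $-1$ around $y=1$, and a diagonal rotation by $2\pi/n$ around $y=k$, as required.

The brane is the geodesic of diagonal $Y$. The projection of a wall point onto it is at position $\frac12\log(Y_{11}/Y_{22})$. On the ray $y>k$ this position and the wall coordinate are
\begin{equation}
s=\frac1n\log\frac{y+k}{y-k}+\log\frac{|v(y)|}{|v(-y)|}\,,\qquad X=C\log\frac{y-1}{y+1}+C_n\log\frac{y+k}{y-k}\,.
\end{equation}
Both vanish at the tip $y=\infty$. As $y\to k$ we have $|v(y)|/|v(-y)|\to\gamma$. Eliminating the divergent logarithm with the help of \eqref{kk}, we find
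\begin{equation}\label{halflength}
s\to\frac{X}{nC_n}+\frac{C}{nC_n}\artanh\frac{C}{C_n}-\artanh n\,.
\end{equation}

\subsection{Multiple intervals}

A long brane consists of two such halves, each with $X=\ell_I/(2\epsilon)$. To integrate \eqref{dong}, note that $\dd\nu/(nC_n)=\dd C_n$ and introduce
\begin{equation}
\Psi(x):=\int_1^x\artanh\frac1{x'}\,\dd x'=\frac{x+1}2\log\frac{x+1}2-\frac{x-1}2\log\frac{x-1}2\,.
\end{equation}
With $|A|$ the total length of the intervals, we obtain
\begin{equation}\label{long}
\boxed{\,S_n(A)=\frac{c}{6\nu}\bigg\{(C_n-C)\,\frac{|A|}{\epsilon}+2m\Big[C^2\,\Psi\Big(\frac{C_n}{C}\Big)-\Psi\Big(\frac1n\Big)\Big]\bigg\}\,}
\end{equation}
up to terms that vanish as the necks become long. The extensive part is the thermal RE, in agreement with \cite{Tian}. The second part is the exact contribution of the $2m$ endpoints.

We check \eqref{long} in three limits.

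\paragraph{Near $n=1$:} The constant in \eqref{halflength} expands as $\log C+\frac{\nu B^2}{2C^2}\big[\log(2C^2/\nu)-1\big]$. This agrees with \eqref{Ln} for long intervals, where $L_I=s_I+2\log C$ and $\kappa_I=B/C$.

\paragraph{Small $\mu$:} The $O(\lambda)$ term of the braces in \eqref{long} is
\begin{equation}
\lambda\sum_I\Big\{2q(1-y_I)+q^2\big[1+2\log(q\lambda)-4y_I\big]\Big\}\,,\qquad y_I=\frac{\pi\ell_I}{\beta}\,.
\end{equation}
This is the large $y$ limit of \eqref{single}.

\paragraph{Small $n$:} As $n\to0$ the endpoint terms vanish and $S_n\to c|A|/(6\epsilon)$, independently of the temperature. This is the length of $A$ on the wall divided by $4G$, as on the sphere \cite{DS}.

\section{Conclusions}\label{sec6}

We have computed the RE of multiple intervals in $T\overline{T}$-deformed holographic CFT beyond first order in the deformation and away from the factorization limits $\eta\to0,1$. At finite $\mu$ each twist operator opens into a hole, and the replica geometry is determined by a monodromy problem for the centers and radii of the holes.

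Near $n=1$ the solution gives \eqref{main} for any deformation, temperature and configuration. The branes interact in pairs through the stress tensor block, with charges $\kappa_I$ set by their angles of incidence on the wall. At small $\mu$ the solution gives \eqref{first}, which supplies the contact term that conformal perturbation theory leaves undetermined. For long intervals it gives \eqref{long}, which is exact in both $n$ and $\mu$.

Several questions remain. We have no closed form when $n$, $\mu$ and the cross ratios are all general, and we have not proved that the saddle exists in that whole range. For $n>1$ the factors $\log\nu$ and $\log q$ become complex, and deciding how the two conjugate saddles contribute requires a definition of the theory beyond the classical limit. It would also be useful to derive \eqref{contact} from an operator definition of the deformed twist field at finite $c$.

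\appendix

\section{The integrals}

\subsection{Interaction of two branes}\label{appA1}

In the variable $z=e^\zeta$, the field $V_I\partial_\zeta$ is the M\"obius vector field that vanishes at the endpoints of $I$ and has unit derivative at the first of them. So $\int V_I\,\dd\zeta/V_J^2$ is M\"obius invariant. Its residues are real, so its real part does not depend on how the path avoids the poles.

Because the pairs do not cross, we can send the endpoints of $I$ to $0$ and $\eta$ and those of $J$ to $1$ and $\infty$, with $0<\eta<1$ given by \eqref{eta}. Then
\begin{equation}
\re\int\frac{V_I}{V_J^2}\,\dd\zeta=\int_0^\eta\frac{z(\eta-z)}{\eta\,(1-z)^2}\,\dd z=-2-\frac{2-\eta}{\eta}\log(1-\eta)\,.
\end{equation}

\subsection{The integral of $|\theta|^2$}\label{appA2}

Poles of $\theta$ of third and higher order have $\alpha_k=O(\lambda^{3/2})$ and can be dropped. Let $d_j:=\alpha_{1,j}r_j$. Then $\theta=(b+\partial\phi)\,\dd\zeta$, with the real harmonic function
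\begin{equation}
\phi=\sum_j\Big[R_j\log\Big|2\sinh\frac{u_j}2\Big|^2-d_j\re\coth\frac{u_j}2\Big]\,.
\end{equation}
Near the $j$th hole, with $u_j=re^{it}$,
\begin{equation}
\phi=R_j\log r^2+\phi_j-\Big(\frac{2d_j}{r}-\phi_j'\,r\Big)\cos t+\cdots\,,
\end{equation}
where $\phi_j$ and $\phi_j'$ are the value and slope of the regular part. We apply Green's theorem. The ends do not contribute, and the terms $d_j\phi_j'$ cancel:
\begin{equation}
\int_\Sigma|\partial\phi|^2=-\frac14\sum_j\oint\phi\,r\partial_r\phi\,\dd t=\pi\sum_j\Big[\frac{d_j^2}{r_j^2}-R_j^2\log r_j^2-R_j\phi_j\Big]+O(\lambda^2)\,.
\end{equation}

Since $\sum_jR_j=0$, we have $\phi\to\mp\sum_j(R_j\zeta_j+d_j)$ as $\re\zeta\to\pm\infty$. Each hole adds $2\pi d_j$ to the integral of $\partial\phi/\partial\re\zeta$. The cross term is therefore
\begin{equation}
2b\,\re\int_\Sigma\partial\phi=-2\pi b\sum_j\big(2R_j\zeta_j+d_j\big)+O(\lambda^2)\,.
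\end{equation}
The term $b^2$ cancels against the $n=1$ integral over the same range of $x$, up to $O(\lambda^2)$.

Finally $d_j^2/r_j^2=\alpha_{1,j}^2$. In all other terms we may use the leading values $R_j=p_j/a$, $d_j=q/a$, $\phi_j=\Phi_j/a$ and $r_j^2=q\lambda$. This gives \eqref{theta2}.

\subsection{Comparison at order $\lambda\nu$}\label{appA3}

Write $c_I=\coth y_I$ with $y_I=\pi\ell_I/\beta$. To first order in $\lambda$,
\begin{equation}
\kappa_I^2=1-\lambda c_I^2\,,\qquad s_I=2y_I\Big(1-\frac\lambda2\Big)\,,\qquad \log\sinh L_I=\log\frac{2\sinh^2y_I}{\lambda}+\lambda\Big(\frac{1+c_I^2}{2}-y_Ic_I\Big)\,.
\end{equation}
Using $q=\nu/2+\nu^2/4$, both \eqref{main} and \eqref{single} give the self term
\begin{equation}
\frac{c\lambda\nu}{12}\Big[c_I^2+\frac12-y_Ic_I-c_I^2\log\frac{8\sinh^2y_I}{\lambda\nu}\Big]\,.
\end{equation}

For the interaction, take $I=(1,2)$ and $J=(3,4)$, and measure all terms in units of $c\lambda\nu/6$. Eq.~\eqref{main} gives $-\frac12(c_I^2+c_J^2)\cG-\frac12\sum_j\zeta_j\partial_j\cG$. In \eqref{first}, the accessory parameters \eqref{acc} are $p_j=\pm qc_I-\frac{\nu^2}2\partial_j\cG$ for $j\in I$, and similarly for $J$. The term $\sum_jp_j\zeta_j$ reproduces $-\frac12\sum_j\zeta_j\partial_j\cG$. For the remaining terms we use
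\begin{equation}
\coth\frac{\zeta_{13}}2-\coth\frac{\zeta_{24}}2=\eta\,(c_J-c_I)\,,\qquad \coth\frac{\zeta_{14}}2-\coth\frac{\zeta_{23}}2=\frac{\eta}{1-\eta}\,(c_I+c_J)\,.
\end{equation}
Then $\sum_jp_j^2/(2q)$ and $\sum_jp_j\Phi_j$ contribute
\begin{equation}
\frac{\eta\,\cG'}2\Big[c_I^2+c_J^2-\frac\eta2(c_I-c_J)^2\Big]-c_Ic_J\log(1-\eta)+\frac\eta4(c_I-c_J)^2-\frac{\eta\,(c_I+c_J)^2}{4(1-\eta)}\,.
\end{equation}
This equals $-\frac12(c_I^2+c_J^2)\cG$, as required, because \eqref{G} satisfies
\begin{equation}
\eta(2-\eta)\,\cG'+2\cG=\frac{\eta^2}{1-\eta}\,,\qquad \eta^2\cG'=2\log(1-\eta)+\frac{\eta(2-\eta)}{1-\eta}\,.
\end{equation}

\section{Existence of the solution near $n=1$}\label{appB}

Fix $\epsilon$, $\beta$, the points $x_j$ and a channel. Write $r_j^2=\nu\hat r_j^2$ and $R_j=\nu\hat R_j$. The unknowns are $\zeta_j\in\mathbb{C}$, $\hat r_j>0$, and $\hat R_j\in\mathbb{C}$ with $\sum_j\hat R_j=0$. They make $10m-2$ real parameters.

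For small $\nu$ the image series \eqref{images} converges, since each further reflection costs a factor $O(\nu)$. It defines a harmonic function $X$ that takes a constant value $X_j$ on each circle. We fix its additive constant by requiring $X-a\zeta-b\bar\zeta$ to have opposite limits at the two ends.

Let $(1,l)$ be the pair containing $x_1$. We impose the following $10m-2$ real equations.
\begin{enumerate}
\item $X_j=x_j/\epsilon$ for all $j$.
\item $\tr M_j=2\cos\pi\nu$ for all $j$. The traces are real because $F_j^{-1}M_jF_j\in SU(2)$.
\item For each pair $(i,j)\neq(1,l)$, the axis of $M_i$ passes through $Y_j$ and the axis of $M_j$ passes through $Y_i$.
\item The logarithm is absent at the left end.
\end{enumerate}
Divide the second set by $\nu^2$ and the fourth by $\nu$. The equations and their first derivatives with respect to the unknowns then have limits as $\nu\to0$, with errors $O(\sqrt\nu)$.

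The limiting system is triangular. The first set becomes $a\zeta_j+b\bar\zeta_j=x_j/\epsilon$ and fixes $\zeta_j$. By \eqref{hol}, the second set says that $2(BC\hat r_j^2,\hat R_j)$ is a unit vector. The third set fixes its direction, which gives \eqref{leading} for all pairs except $(1,l)$. For that pair, $\sum_j\hat R_j=0$ and the unit norm give $\hat R_l=-\hat R_1$ and $\hat r_l=\hat r_1$. By \eqref{images}, the last equation is $\sum_je^{-\zeta_j}\big(BC\hat r_j^2-a\bar{\hat R}_j+b\hat R_j\big)=0$. The other pairs drop out of it, and it becomes
\begin{equation}
BC\,\hat r_1^2\coth\frac{s_{1l}}2=B\re\hat R_1-iC\im\hat R_1\,.
\end{equation}
This is a line through the origin, which meets the unit sphere transversally at the point \eqref{leading}. Every step is nondegenerate. The implicit function theorem therefore gives a locally unique solution for small $\nu>0$, within $O(\sqrt\nu)$ of the limiting one.

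It remains to verify the conditions that we did not impose. For $(i,j)\ne(1,l)$, the rotations $M_i$ and $M_j$ have the same axis and angle and opposite orientations, so $M_iM_j=1$. Since the pairing is non-crossing, $M_1M_2\cdots M_{2m}=M_1M_l$. This product is also the product of the holonomies of the two ends. The left one is $-1$, so $M_1M_l=1+N$, where $N$ is a multiple of a nilpotent matrix $N_0$ that fixes the right end of the horizon. Now $\tr M_l=\tr M_1^{-1}$ gives $\tr(M_1^{-1}N)=0$. But $\tr(M_1^{-1}N_0)\neq0$, because the axis of $M_1$ is close to the RT geodesic, which does not end at the fixed point of $N_0$. Hence $N=0$, and (ii) and (iii) hold in full.

These conditions are invariant under $\tau\to-\tau$, so by uniqueness the solution is symmetric. Finally, $\omega=\big(a+b\sum_jr_j^2/u_j^2+O(\sqrt\nu)\big)\dd\zeta$ has no zeros on $\Sigma$, since $b<a$. The ratio $|\theta/\omega|$ equals $1$ on the circles and $b/a$ at the ends, so $|\theta|<|\omega|$ in the interior by the maximum principle. The wall is therefore smooth away from the tips.

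\end{document}
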